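\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\large \bf The central configurations of four masses whose sum vanishes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.}
Celli counted the planar non-collinear central configurations of the masses $x,-x,y,-y$. We count the central configurations, in every dimension, of any four non-zero masses whose sum is zero. If two masses are positive, there are between two and five planar non-collinear ones and at most two collinear ones, and explicit conditions on the masses give the exact numbers. If three masses have the same sign, there is no collinear one, and there are five, six or seven planar ones, according to the maximum of a function of one variable. No computer is used.

\section{Introduction.}

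Consider four bodies with distinct positions $\vec r_i$ in a Euclidean space and non-zero real masses $m_i$. Put $r_{ij}=\|\vec r_i-\vec r_j\|$, $s_{ij}=r_{ij}^2$, $S_{ij}=r_{ij}^{-3}$. The Newtonian potential and the accelerations are
\[U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad \vec\gamma_i=\frac1{m_i}\frac{\partial U}{\partial\vec r_i}=\sum_{j\ne i}m_jS_{ij}(\vec r_j-\vec r_i).\]
The configuration is {\sl central} with {\sl multiplier} $\xi$ if $\vec\gamma_i-\xi\vec r_i$ does not depend on $i$. The bodies are labelled, and configurations are counted up to similarities, reflections included. Multiplying all the masses by a non-zero number does not change the central configurations.

There are finitely many four-body central configurations for positive masses ([9]), and finitely many with $\xi\neq0$ for non-zero real masses ([14]). Exact counts are much rarer. Albouy obtained one for equal masses ([1]). Tomar recently proved that positive masses have exactly one convex central configuration in each cyclic order ([13]). Systems with zero total mass were studied by Celli ([5], [6]); see also [10] for their equations. The main result of [6] is that the masses $x,-x,y,-y$ have three planar non-collinear central configurations if $|x|\ne|y|$, and two if $|x|=|y|$. Up to scaling, these masses form a one-parameter family. To our knowledge, it is the only family with zero sum for which the count was known.

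We treat the whole two-parameter family
\[m_1+m_2+m_3+m_4=0,\]
and this relation is assumed throughout. Put $\mu_i=|m_i|^{-1/2}$. When two masses are positive and two are negative, we call body $i$ {\sl light} if $\mu_i>\mu_j+\mu_k$ and {\sl critical} if $\mu_i=\mu_j+\mu_k$, where $j,k$ are the two bodies of the opposite sign. Such a body satisfies $|m_i|<|m_j|,|m_k|$. So there is at most one, and if there is one, no two masses are opposite. Theorems 1, 2 and 3 give the following numbers of central configurations.

\medskip
\begin{center}
\begin{tabular}{l|c|c|c}
 & \multicolumn{2}{c|}{planar non-collinear} & collinear\\
masses (in any order) & $\xi=0$ & $\xi\ne0$ & \\ \hline
$x,-x,x,-x$ & 0 & 2 & 0\\
$x,-x,y,-y$ with $|x|\ne|y|$ & 1 & 2 & 1\\
two positive, with a light body & 3 & 2 & 0\\
two positive, with a critical body & 2 & 2 & 0\\
two positive, all other cases & 2 & 2 & 2\\
three of the same sign & 3 & 2, 3 or 4 & 0
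\end{tabular}
\end{center}
\medskip

Theorem 2 says which of the values $2,3,4$ occurs. The only non-planar central configuration is the regular tetrahedron (Proposition 2), so the list is complete.

We use two results of [6], which are stated where they are needed. Several tools are borrowed. Relations (1) and (5) below go back to Dziobek ([7], [2]). Deducing uniqueness from non-degeneracy by a covering argument is the scheme followed in [13] for positive masses, where our expression of the Hessian also appears. Arguments on the trace of the Hessian are classical ([8], [11]). The symmetry argument in Section 3 is in the spirit of [3], and the use of a Pfaffian in Section 5 is standard ([4]). The main new points are the inequality of Proposition 4, which makes the indefinite Hessian non-degenerate, and the one-variable analysis of Section 4.

\section{The equations and the vector of inertia.}

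For a planar non-collinear configuration, let $\Delta\ne0$ satisfy $\sum\Delta_i=0$ and $\sum\Delta_i\vec r_i=\vec0$. It is unique up to a factor, and $|\Delta_i|$ is proportional to the area of the triangle which omits body $i$. The tensor $T=\sum\Delta_i\,\vec r_i\otimes\vec r_i$ and its trace $t$ do not depend on the origin. Hence
\[\sum_j\Delta_js_{ij}=t\qquad(i=1,\dots,4).\tag{1}\]
If no $\Delta_i$ vanishes, linear combinations show that (1) is equivalent to
\[\Delta_i\Delta_js_{ij}-\Delta_k\Delta_ls_{kl}=(\Delta_i+\Delta_j)t,\qquad\sum_{i<j}\Delta_i\Delta_js_{ij}=0,\tag{2}\]
where $\{i,j,k,l\}=\{1,2,3,4\}$. We shall use the following elementary facts.

\begin{itemize}
\item[(F1)] In a convex quadrilateral, the sum of the diagonals exceeds the sum of two opposite sides, and $\det T<0$. If the diagonals are $12$ and $34$ and $\Delta_1>0$, then $t/\Delta_1$ is the power of $\vec r_1$ with respect to the circle through the other bodies. So $t>0$ if the angles at $1$ and $2$ are acute.
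\item[(F2)] If body $4$ is inside the triangle $ijk$, then $r_{j4}+r_{k4}<r_{ij}+r_{ik}$, $r_{i4}<\max(r_{ij},r_{ik})$, and $\det T>0$.
\item[(F3)] If $\psi$ is convex, $a+a'=b+b'$ and $\psi(a)+\psi(a')>\psi(b)+\psi(b')$, then $b$ and $b'$ lie strictly between $a$ and $a'$.
\item[(F4)] For bodies on a line in the order $1,2,3,4$, both $S_{12}+S_{34}$ and (by convexity) $S_{14}+S_{23}$ exceed $S_{13}+S_{24}$.
\end{itemize}

The {\sl vector of inertia} $\vec\lambda=\sum m_i\vec r_i$ does not depend on the origin. As $\sum m_i\vec\gamma_i=\vec0$, a central configuration satisfies $\xi\vec\lambda=\vec0$. The next two propositions are largely known ([2], [5], [6]). They show in particular that $\xi\ne0$ if and only if $\vec\lambda=\vec0$.

\begin{prop}
A configuration with $\vec\lambda=\vec0$ is central if and only if it is not collinear and
\[S_{12}+S_{34}=S_{13}+S_{24}=S_{14}+S_{23}.\tag{3}\]
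In this case it is planar, we may take $\Delta_i=m_i$, and then $\xi t>0$.
\end{prop}

{\bf Proof.} Suppose that the configuration is central and collinear, with abscissas $r_1<\dots<r_4$. Choose a non-constant $v\in\mathbb R^4$ with $\sum m_iv_i=\sum m_iv_ir_i=0$, and put $X_{ij}=m_im_j(v_j-v_i)(r_j-r_i)$. Then $\sum_jX_{ij}=0$ for each $i$, so $X_{ij}=X_{kl}$. The equation $\sum m_iv_i\gamma_i=0$ becomes
\[(S_{12}+S_{34}-S_{13}-S_{24})X_{12}+(S_{14}+S_{23}-S_{13}-S_{24})X_{14}=0.\]
The numbers $m_j(v_j-v_1)$, $j=2,3,4$, form a non-trivial affine dependence of $r_2,r_3,r_4$. Their signs alternate, so $X_{12}X_{14}>0$. This contradicts (F4).

Proposition 3 of [6] states that (3) holds for a non-collinear central configuration with $\vec\lambda=\vec0$. Conversely, (3) means that $S_{ij}=w_i+w_j$ for some numbers $w_i$. Then $\vec\gamma_i=\sum_jm_jw_j(\vec r_j-\vec r_i)$, so the configuration is central with $\xi=-\sum m_jw_j$.

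If $m_1,m_2,m_3>0$, body $4$ is interior and $t>0$. By (F2),
\[w_4>w_1,w_2,w_3,\tag{4}\]
so $\xi>0$. If $m_1,m_2>0>m_3,m_4$, the configuration is convex with diagonals $12$ and $34$. By (F1) and (F3) with $\psi(S)=S^{-1/3}$, the sides have lengths strictly between those of the diagonals. If $r_{34}<r_{12}$, then $w_1,w_2<w_3,w_4$, so $\xi>0$; and the angles at $1$ and $2$ are acute, so $t>0$. Symmetrically, $\xi<0$ and $t<0$ if $r_{12}<r_{34}$. QED

\begin{prop}
A central configuration with $\vec\lambda\ne\vec0$ satisfies $\vec\gamma_i=c\vec\lambda$ for some real $c$. If it is not planar, it is the regular tetrahedron, which is central. If it is planar and non-collinear, the numbers $z_i=\Delta_i/m_i$ are non-zero, and for some $\kappa\ne0$,
\[S_{ij}=c+\kappa z_iz_j.\tag{5}\]
Consequently
\[(S_{12}-c)(S_{34}-c)=(S_{13}-c)(S_{24}-c)=(S_{14}-c)(S_{23}-c).\tag{6}\]
No collinear configuration satisfies (6), whatever the value of $c$.
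\end{prop}

{\bf Proof.} The accelerations are equal, and $\sum m_i\vec r_i\wedge\vec\gamma_i=0$ shows that they are a multiple $c\vec\lambda$ of $\vec\lambda$. This can be written
\[\sum_{j\neq i}m_im_j(S_{ij}-c)(\vec r_j-\vec r_i)=\vec0.\tag{7}\]
In dimension three, (7) means $S_{ij}=c$. In dimension two, consider the symmetric matrix with off-diagonal entries $m_im_j(S_{ij}-c)$ and zero row sums. Its rows are multiples of $\Delta$, so it equals $(\kappa\Delta_i\Delta_j)$. Four coplanar points are not equidistant, so $\kappa\ne0$. If $\Delta_i=0$, the three other bodies would be collinear and equidistant from body $i$, which is impossible.

Now take bodies on a line in the order $1,2,3,4$. If $c<S_{14}$, the first product in (6) exceeds the second. The second minus the third is an affine function of $c$, increasing by (F4) and positive at $c=S_{14}$. So (6) also fails for $c\ge S_{14}$. QED

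\section{Planar non-collinear central configurations with $\xi=0$.}

\begin{thm}
A planar non-collinear central configuration with $\xi=0$ is a convex quadrilateral. There is at most one for each of the three choices of the diagonals. If three masses have the same sign, all three exist. If $m_1,m_2>0>m_3,m_4$, then:
\begin{itemize}
\item the one with diagonals $13$ and $24$ exists if and only if $m_1+m_4\ne0$;
\item the one with diagonals $14$ and $23$ exists if and only if $m_1+m_3\ne0$;
\item the one with diagonals $12$ and $34$ exists if and only if there is a light body.
\end{itemize}
\end{thm}

We first order the mutual distances, then prove non-degeneracy, and finally let the masses vary. In Propositions 3, 4 and 5 the configuration is planar, non-collinear and central with $\xi=0$. So (5) holds, and
\[\sum m_iz_i=0,\qquad\sum\Delta_i/z_i=0.\tag{8}\]

\begin{prop}
The configuration is convex, and $c>0$. After relabelling the bodies and possibly changing the sign of all the masses, the diagonals are $12$ and $34$ and the configuration has one of the following types:
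\[\begin{array}{lll}
\mbox{\rm(A)}& m_1,m_2,m_3>0>m_4,& r_{13},r_{23}<r_{34}<r_{14},r_{24}<r_{12};\\
\mbox{\rm(B)}& m_1,m_2>0>m_3,m_4,& r_{13},r_{23}<r_{12},r_{34}<r_{14},r_{24};\\
\mbox{\rm(C)}& m_1,m_3>0>m_2,m_4,& r_{14},r_{23}<r_{34}<r_{13},r_{24}<r_{12}.
\end{array}\]
Write $\Delta=(d_1,d_2,-d_3,-d_4)$ with $d_i>0$ and $d_1+d_2=d_3+d_4=1$. Then $t>0$, and in type (B) we have $d_4<d_1,d_2$.
\end{prop}

{\bf Proof.} Suppose that body $4$ is interior. We may take $\Delta_1,\Delta_2,\Delta_3>0$ and $m_4<0$. Then $z_4>0$, and $z_i$ has the sign of $m_i$ for $i\le3$. There are three cases.

If $m_1,m_2,m_3>0$, (F2) gives $\kappa z_4>\kappa z_i$ for all $i\le3$. But $z_4$ is a weighted mean of $z_1,z_2,z_3$ by (8).

If $m_1>0>m_2,m_3$, then $m_1>|m_4|$ and $\Delta_1<|\Delta_4|$, so $z_1<z_4$. For $\kappa>0$ we get $r_{12}<r_{24}$ and $r_{13}<r_{34}$. For $\kappa<0$ we get $r_{14}>r_{12},r_{13}$. Both contradict (F2).

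If $m_1,m_2>0>m_3$, then $\kappa>0$, as otherwise $r_{13},r_{23}<r_{14},r_{24}$. By (8), $|\Delta_4|/z_4<\Delta_1/z_1+\Delta_2/z_2$, so we may assume $z_4>z_1$. Then $r_{34}>r_{13}$ and the angle $\widehat{143}$ is acute. Body $4$ being interior, $\widehat{142}$ is obtuse. So $r_{12}>r_{14}$, that is $z_4>z_2$. Thus $r_{34}>r_{13},r_{23}$, which contradicts (F2).

So the configuration is convex, say with diagonals $12$ and $34$. Subtracting two equations (1) gives
\[d_1(s_{12}-s_{14})+d_3(s_{34}-s_{23})=(d_2+d_4)s_{24}>0.\tag{9}\]
In particular $z_2\ne z_4$, and likewise $z_i\neq z_j$ for every side $ij$. Up to relabelling and a common sign, the masses have one of the three sign patterns of the statement.

(A) Only $z_3$ is negative. Both differences in (9) have the sign of $\kappa(z_4-z_2)$, which is therefore positive. So is $\kappa(z_4-z_1)$. By (8), $z_4<\max(z_1,z_2)$. Hence $\kappa<0$ and $z_4<z_1,z_2$. This gives the inequalities, and $c>S_{12}>0$.

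(C) Here $z_1,z_4>0>z_2,z_3$. If $\kappa<0$, the sides $14$ and $23$ are longer than the diagonals, against (F1). So $\kappa>0$, $c>0$, and these two sides are the shortest distances. The four others are $\psi(\log|z_iz_j|)$, where $\psi(y)=(c-\kappa e^y)^{-1/3}$ is convex and increasing. By (F1) and (F3), $r_{13}$ and $r_{24}$ lie strictly between $r_{12}$ and $r_{34}$. We exchange $(1,2)$ with $(3,4)$ if necessary.

(B) All the $z_i$ are positive. By (8), a weighted mean of $z_1,z_2$ equals a weighted mean of $z_3,z_4$. We have $r_{ij}=\psi(\log z_iz_j)$ with $\psi(y)=(c+\kappa e^y)^{-1/3}$, and $\psi''$ has the sign of $\kappa(\kappa e^y-3c)$. If $\kappa<0$ or $c\le0$, then $\psi$ is convex. By (F1) and (F3), $z_1,z_2$ would then both be larger, or both be smaller, than $z_3,z_4$, which is impossible. So $\kappa>0$ and $c>0$.

We may assume that $z_3$ is the largest $z_i$ and that $z_1\ge z_2$. Then $z_3>z_1$, and $z_1>z_4$ by the equality of the means. So $r_{34}<r_{14}$ and $r_{12}<r_{24}$, and the angles of the quadrilateral at $1$ and $4$ are acute. Hence body $3$ is closer to the line $24$ than body $1$, that is $d_1<d_3$. If $z_4>z_2$, (8) would give $d_3/z_3+d_4/z_4>d_1/z_3+d_2/z_4$, that is $d_1>d_3$. Therefore $z_3>z_1,z_2>z_4$, which gives the inequalities. We have seen that $d_1<d_3$, that is $d_4<d_2$. The same argument gives $d_4<d_1$.

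In each type, $34$ is not the longest side of the triangle $134$ or of the triangle $234$. So $t>0$ by (F1). QED

\begin{prop}
We have $E=\sum_{i<j}\Delta_i\Delta_jr_{ij}^5>0$.
\end{prop}

{\bf Proof.} Put $x_{ij}=d_id_js_{ij}$. By (1) and (2),
\[x_{12}=x_{34}+t=x_{13}+x_{14}+d_1t=x_{23}+x_{24}+d_2t,\]
\[x_{13}+x_{23}-x_{34}=x_{12}-x_{14}-x_{24}=d_3t,\qquad x_{14}+x_{24}-x_{34}=d_4t.\]
Moreover $E=\sum\pm x_{ij}r_{ij}^3$ and $\sum\pm x_{ij}=0$, with the sign $+$ for the diagonals only.

{\sl Type (A).} The order of the distances gives $E>d_3t\,(r_{12}^3-r_{34}^3)>0$.

{\sl Type (C).} Take $\vec r_4=(0,0)$, $\vec r_3=(1,0)$, $\vec r_1=(-u,h)$, $\vec r_2=(1+v,-k)$ with $h,k>0$. In $E=\sum\pm x_{ij}(r_{ij}^3-1)$, the sides $14$ and $23$ contribute positively. As $(s^{3/2}-1)/(s-1)$ is positive and increasing, it is enough to prove the positivity of
\begin{align*}
&x_{12}(s_{12}-1)-x_{13}(s_{13}-1)-x_{24}(s_{24}-1)\\
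&\qquad=(x_{12}-x_{13})(s_{13}-1)+(x_{12}-x_{24})(s_{24}-1)+2x_{12}(uv+hk).
\end{align*}
This is clear if $uv\ge0$. Otherwise we may assume $u<0<v$, by symmetry. The relation $\sum\Delta_i\vec r_i=\vec0$ gives $d_4=d_1(1+u)-d_2v$. So $x_{24}/x_{12}<d_4/d_1<1+u$. As $s_{24}-1>2v$, the second term exceeds $-2uv\,x_{12}$, and the sum is positive.

{\sl Type (B).} We may assume $r_{14}\le r_{24}=1$. Put $\varepsilon=r_{12}<1$ and
\[X_n=x_{12}r_{12}^n-x_{13}r_{13}^n-x_{23}r_{23}^n,\qquad Y_n=x_{14}r_{14}^n+x_{24}r_{24}^n-x_{34}r_{34}^n.\]
Then $E=X_3-Y_3$ and $X_3\ge\varepsilon X_2$. Also
\[Y_n/d_4=d_1(r_{14}^{n+2}-r_{34}^{n+2})+d_2(r_{24}^{n+2}-r_{34}^{n+2})+d_4r_{34}^{n+2}.\tag{10}\]
Comparing the derivatives of $r^5$, $r^4$, $r^2$ on $[0,1]$, we get $Y_3\le\frac54Y_2$ and $Y_2\le2Y_0=2d_4t$. Expanding the squares and using $\det T<0$,
\[X_2-Y_2=\sum_{i<j}\Delta_i\Delta_js_{ij}^2=t^2+2\operatorname{tr}(T^2)>3t^2.\]
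So $E>3\varepsilon t^2-(\frac54-\varepsilon)2d_4t$, and it is enough to prove
\[\frac t{d_4}\ge\frac5{6\varepsilon}-\frac23.\tag{11}\]
Since $d_2>d_4$, (10) with $n=0$ gives $t\ge d_4$. This settles the case $\varepsilon\ge\frac12$.

Let $\varepsilon<\frac12$. The triangle $124$ has acute angles at $1$ and $2$. Its height from $4$ is thus at least $\sqrt{1-\varepsilon^2}$, and $s_{34}>\frac34$. By (8) and (5),
\[d_4=\sum_{i=1,2}d_i\frac{1/z_i-1/z_3}{1/z_4-1/z_3}=\sum_{i=1,2}d_i\frac{S_{34}-S_{i4}}{S_{i3}-S_{i4}}.\]
The last numerators are at most $\frac32r_{34}^{-5}(s_{i4}-s_{34})$, and the denominators exceed $\varepsilon^{-3}-r_{34}^{-3}>0$. With (10) for $n=0$, this yields
\[d_4(\varepsilon^{-3}-r_{34}^{-3})\le\tfrac32r_{34}^{-5}(t-d_4s_{34}).\]
Hence $t/d_4>\frac23r_{34}^5\varepsilon^{-3}>\frac{3\sqrt3}{4\varepsilon}$, which implies (11). QED\medskip

Fix $\vec\lambda\ne\vec0$. The planar configurations with this vector of inertia, taken modulo translations, form an affine space of dimension $4$. Its direction $V$ consists of the displacements $v=(\vec v_i)$ with $\sum m_i\vec v_i=\vec0$, modulo translations. The critical points of $U$ on this space represent, once each, the planar central configurations with $\xi=0$ up to direct similarities.

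\begin{prop}
The Hessian of $U$ on $V$ has signature $(2,2)$.
\end{prop}

{\bf Proof.} Put $L(v)=\sum\Delta_i\vec v_i$. By (5), for any displacements $u,v$,
\[\sum_{i<j}m_im_jS_{ij}(\vec u_i-\vec u_j)\cdot(\vec v_i-\vec v_j)=-c\Big(\sum m_i\vec u_i\Big)\cdot\Big(\sum m_i\vec v_i\Big)-\kappa L(u)\cdot L(v).\tag{12}\]
Let $p_{ij}(v)=(\vec r_i-\vec r_j)\cdot(\vec v_i-\vec v_j)$. The kernel of $p:\mathbb R^8\to\mathbb R^6$ consists of the infinitesimal isometries. So $p$ is injective on $V$, and the image of $p$ is the hyperplane $\Pi$ defined by $\sum\Delta_i\Delta_jp_{ij}=0$.

The form $q(p)=\sum m_im_jr_{ij}^{-5}p_{ij}^2$ has signature $(3,3)$ in type (A) and $(2,4)$ in types (B), (C), positive squares being counted first. The $q$-orthogonal of $\Pi$ is spanned by $n_{ij}=z_iz_jr_{ij}^5$. By (5) and (2), $q(n)=-cE/\kappa$. This is positive in type (A), where $\kappa<0$, and negative in the other types. So $q$ always has signature $(2,3)$ on $\Pi$. By (12), the image under $p$ of the dilation $(\vec r_i)$ is $q$-orthogonal to $p(V)$, and $q$ takes the value $-c\|\vec\lambda\|^2<0$ on it. Hence $Q=q\circ p$ has signature $(2,2)$ on $V$.

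Let $v^\perp$ be obtained by turning each $\vec v_i$ through a right angle. On $V$, (12) gives $d^2U(v)=3Q(v)+\kappa\|L(v)\|^2$ and $Q(v)+Q(v^\perp)=-\kappa\|L(v)\|^2$. Thus
\[d^2U(v)+d^2U(v^\perp)=-\kappa\|L(v)\|^2.\]
Choose a plane in $V$ on which $\kappa Q$ is positive definite. Then $\kappa\,d^2U$ is positive definite on this plane, and negative definite on its image by $v\mapsto v^\perp$. QED

\begin{prop}
Take a sequence of central configurations with $\xi=0$ and smallest distance $1$, whose masses tend to non-zero limits $m_i$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] Up to translations, they converge to a central configuration with $\xi=0$.
\item[(ii)] Two disjoint pairs $ij$, $kl$ stay bounded in size and move infinitely far apart, and $m_i+m_j=0$.
\item[(iii)] A triple $ijk$ stays bounded in size and the last body moves infinitely far from it. With a suitable order of the triple, $m_j$ and $m_k$ have the sign of $-m_i$, and $\mu_i=\mu_j+\mu_k$.
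\end{itemize}
\end{prop}

{\bf Proof.} Extract so that each $\vec r_i-\vec r_j$ converges or tends to infinity, and group the bodies which stay at bounded distance. The acceleration of each body tends to the one produced by its own group, and the four limits are equal. If some body is alone, these limits vanish, and no group is a pair. So the groups have sizes $4$, or $2+2$, or $3+1$. The two bodies of a pair have equal accelerations only if their masses are opposite. Three bodies with zero accelerations are collinear. If $i$ is the middle one, then $m_i/r_{ij}^2=-m_k/r_{jk}^2$ and $m_i/r_{ik}^2=-m_j/r_{jk}^2$. So $r_{ij}+r_{ik}=r_{jk}$ reads $\mu_k+\mu_j=\mu_i$. QED\medskip

{\bf Proof of Theorem 1.} Fix a type, with the labels of Proposition 3. In type (C) we now allow either diagonal to be the longer one. By Proposition 5 and the implicit function theorem, the map which sends a pair (masses, central configuration of this type) to the masses is a local homeomorphism.

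Apply Proposition 6 to a sequence of this type. In case (i), the limit has $\vec\lambda\ne\vec0$ by Proposition 1. So $c$ converges, (6) passes to the limit, and the limit is not collinear. It has the same type, because the relabelled types are disjoint open sets which cover all the non-collinear planar solutions. Looking at the two shortest distances and at the signs of the masses, we see that (ii) requires type (C) and $m_1+m_4=0$, and that (iii) requires type (B) and $\mu_3=\mu_1+\mu_2$. Away from the corresponding wall, our map is therefore proper, and the number of configurations of the given type is locally constant.

{\sl Type (C).} The wall cuts the set of masses into two convex parts. Each contains masses $(x,-x,y,-y)$ with $x,y>0$, $x\ne y$. Theorem 1 of [6] states that these masses have exactly one planar non-collinear central configuration with $\xi=0$, that $x$ and $-x$ are at the ends of one of its diagonals, and that there is none if $x=y$. So the number is $1$ off the wall. On the wall, the same theorem would make $14$ a diagonal, so the number is $0$.

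{\sl Types (A) and (B).} The set of masses is connected in type (A). In type (B), the wall is the graph $|m_3|=(\mu_1+\mu_2)^{-2}$, and it leaves two components. Each of these three regions contains masses $(1,1,m,-2-m)$, and we count for these masses.

Suppose that $\rho=z_1/z_2=d_1/d_2>1$. For $j=3,4$ we have $S_{1j}=c+\rho(S_{2j}-c)<\rho S_{2j}$, so $s_{2j}<\rho s_{1j}$. By (1),
\[d_1s_{12}-t=d_3s_{23}+d_4s_{24}<\rho(d_3s_{13}+d_4s_{14})=d_1s_{12}-\rho t.\]
This contradicts $t>0$. The case $\rho<1$ is symmetric. So $z_1=z_2$, and the configuration is a kite:
\[\vec r_1=(-1,0),\quad\vec r_2=(1,0),\quad\vec r_3=(0,h),\quad\vec r_4=(0,-k),\quad0<h<k.\]
Such a kite is central with $\xi=0$ if and only if $\vec\gamma_3=\vec\gamma_4$ and $\vec\gamma_1$ is vertical, that is
\[F(h,k)=(h+k)^2\left(\frac h{(1+h^2)^{3/2}}+\frac k{(1+k^2)^{3/2}}\right)=1,\qquad m=\frac{2S_{14}-1/4}{S_{13}-S_{14}}.\]
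If $k>h\ge1/\sqrt3$, then $(h+k)^2>1+k^2>1+h^2$, and $F>1$. On $[0,1/\sqrt3]$, $F$ is increasing in $h$. Moreover $F(0,k)<1$, and $F(k,k)\le1$ for $k\le1/\sqrt3$, with equality at $1/\sqrt3$. So the solutions form a continuous arc $h=h(k)$, $k>1/\sqrt3$. At its two ends, $h$ tends to $1/\sqrt3$ and to $0$.

For $k<\sqrt3$ the kite has type (A), and $m$ goes from $+\infty$ to $0$. For $k>\sqrt3$ we have $-2<m<0$, the kite has type (B), and $m$ goes from $0$ to $-1/4$. On each of these intervals $m(k)$ is locally injective by Proposition 5, hence monotonic. So the number is $1$ in type (A). In type (B) it is $1$ if $\mu_3>\mu_1+\mu_2$ and $0$ if $\mu_3<\mu_1+\mu_2$. It is also $0$ on the wall, since a local homeomorphism has an open image. The theorem follows by relabelling. QED

\section{Planar non-collinear central configurations with $\xi\ne0$.}

When three masses have the same sign, we may assume $m_1\ge m_2\ge m_3>0$ and $m_4=-1$. For $\{i,j,k\}=\{1,2,3\}$ and $0<x<1-m_i$, put
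\[f_i(x)=\Big(\frac{m_i}x\Big)^{3/2}+\Big(\frac{m_jm_k}{1-m_i-x}\Big)^{3/2}.\]
This function is strictly convex and tends to $+\infty$ at both ends. Its minimum is
\[K_i=\big(m_i^{3/5}+(m_jm_k)^{3/5}\big)^{5/2}(1-m_i)^{-3/2},\]
and $m_i>m_j$ implies $K_i>K_j$. For $K\ge K_i$, let $x_i^-(K)\le x_i^+(K)$ be the roots of $f_i=K$. We set
\[\eta=\sup_{0<x<1-m_1}\Big(x+x_2^-(f_1(x))+x_3^-(f_1(x))\Big).\]

\begin{thm}
(a) If two masses are positive and two are negative, there are exactly two central configurations with $\xi\ne0$. They are convex, and each diagonal joins masses of the same sign. The longer diagonal joins the positive masses in one of them, and the negative masses in the other.

(b) If three masses have the same sign, there are exactly four central configurations with $\xi\ne0$ if $\eta>1$, three if $\eta=1$ and $m_1>m_2$, and two otherwise. In all of them, body $4$ is inside the triangle $123$. The three numbers occur.
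\end{thm}

By Proposition 1, we take $\Delta=m$ and we have to solve (3).

\begin{prop}
Positive numbers $s_{ij}$ which satisfy (3), and (1) with $\Delta=m$ and some $t$, are the squared distances of a central configuration with $\xi\ne0$.
\end{prop}

{\bf Proof.} Fix non-collinear points $\vec a_i$ of the plane with $\sum m_i\vec a_i=\vec0$. For each quadratic form $q$, the numbers $q(\vec a_i-\vec a_j)$ solve (1), and they determine $q$. By (1) and (2), a solution is determined by $s_{14},s_{24},s_{34}$. Comparing dimensions, every solution comes from a form $q$. It remains to see that $q$ is positive definite. If it is not, it is a product of two real linear forms. As $s_{ij}>0$, both put the points in the same strict order $i,j,k,l$. Then $s_{ik}>s_{ij}$ and $s_{jl}>s_{kl}$, which contradicts (3). QED

\begin{prop}
At a central configuration with $\xi\ne0$, consider the form $H=\sum m_im_jr_{ij}^{-5}\dot s_{ij}^2$ on the plane of the variations $\dot s$ which preserve (1) with $t$ fixed. It takes a value with the sign of $-\det T$.
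\end{prop}

{\bf Proof.} A quadratic form $q$ gives the variation $\dot s_{ij}=q(\vec r_i-\vec r_j)$, with $\dot t=\sum m_iq(\vec r_i)$. We view $H$ as a function of $q$. In orthonormal coordinates $X,Y$, let $q_0=X^2+Y^2$, $q_1=X^2-Y^2$, $q_2=2XY$, and let $t,t_1,t_2$ be the corresponding values of $\dot t$. Since the configuration is central, the polar form satisfies $H(q_0,q)=-\xi\dot t$. As $q_1^2+q_2^2=q_0^2$, we have $H(q_1)+H(q_2)=-\xi t$. The forms $q_a-(t_a/t)q_0$ have $\dot t=0$, and
\[\sum_{a=1,2}H\Big(q_a-\frac{t_a}tq_0\Big)=-\frac\xi t(t^2-t_1^2-t_2^2)=-\frac{4\xi}t\det T.\]
We conclude with $\xi t>0$. QED\medskip

{\bf Proof of Theorem 2 (a).} Assume $m_1,m_2>0>m_3,m_4$ and $m_1+m_2=1$. We saw in Proposition 1 that $t$ has the sign of $r_{12}-r_{34}$. By symmetry, it is enough to find exactly one solution with $t=1$. Put $x_{ij}=|m_im_j|s_{ij}$, and let $K$ be the common value in (3). The first equations (2) fix the differences $x_{1j}-x_{kl}=\pm(m_1+m_j)$. So each $K>0$ determines all the $x_{ij}$, and
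\[\frac{dx_{1j}}{dK}=\frac{dx_{kl}}{dK}=-\frac23h_j,\qquad\mbox{where }\ \frac1{h_j}=\frac{S_{1j}}{x_{1j}}+\frac{S_{kl}}{x_{kl}}.\]
By Proposition 7, we have to count the zeros of
\[\Phi(K)=x_{12}+x_{34}-x_{13}-x_{24}-x_{14}-x_{23}.\]
At a zero, $H=\dot x_{12}^2/h_2-\dot x_{13}^2/h_3-\dot x_{14}^2/h_4$ on the plane $\dot x_{12}=\dot x_{13}+\dot x_{14}$. It takes a positive value by Proposition 8. The Cauchy--Schwarz inequality then gives $h_2<h_3+h_4$, that is $\Phi'>0$. So there is at most one zero.

As $K\to\infty$, $\Phi$ tends to
\[1-|m_1+m_3|-|m_1+m_4|=1-\max(|m_1-m_2|,|m_3-m_4|)>0.\]
As $K\to0$, $K^{2/3}\Phi/2$ tends to $N_2-N_3-N_4$, where $N_j$ is the $\ell^{3/2}$ norm of $(m_1m_j,m_km_l)$. The triangle inequality gives $N_3+N_4\ge\|(m_1,m_2)\|_{3/2}>1/2$, whereas $N_2<m_1m_2+m_3m_4\le1/2$. So $\Phi$ changes sign. QED\medskip

{\bf Proof of Theorem 2 (b).} Take $t=1$, and put $x_i=m_is_{i4}$, $y_i=m_jm_ks_{jk}$. Equations (2) say that $x_i+y_i=1-m_i$ and $\sum x_i=1$. By Proposition 7, we have to count the solutions of
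\[f_1(x_1)=f_2(x_2)=f_3(x_3)=K,\qquad x_1+x_2+x_3=1.\tag{13}\]
Whenever $f_i(x_i)=K$, put $\sigma_i=S_{i4}/K$, so that $1-\sigma_i=S_{jk}/K$, and
\[D_i=-\frac{2f_i'(x_i)}{3K}=\frac{\sigma_i}{x_i}-\frac{1-\sigma_i}{y_i}=K^{2/3}\left(\frac{\sigma_i^{5/3}}{m_i}-\frac{(1-\sigma_i)^{5/3}}{m_jm_k}\right).\]
At a solution, (4) gives $\sigma_i+\sigma_j>1$. Also, by Proposition 8, the form $-H/K=\sum D_i\dot x_i^2$ takes a positive value on the plane $\sum\dot x_i=0$. Its discriminant is $J=D_1D_2+D_1D_3+D_2D_3$.

\medskip
{\sl Step 1. At a solution, if $D_i<0$ and $m_j\ge m_i$ for some $j\ne i$, then $J<0$.}

It is enough to prove $D_i+D_j<0$, as the form is then indefinite. We may assume $D_j>0$. Put $\theta=m_k^{-3/5}>1$ and
\[a=\sigma_i,\quad a'=\sigma_j,\quad b=\theta(1-\sigma_j),\quad b'=\theta(1-\sigma_i).\]
The signs of $D_i$ and $D_j$ give $a<b'$ and $a'>b$. So $a<a'$, and $b'-b=\theta(a'-a)$. We must show that
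\[\frac{a^{5/3}-b^{5/3}}{m_i}<\frac{b'^{5/3}-a'^{5/3}}{m_j}.\tag{14}\]
By (1), we have
\begin{align*}
W_i&:=\theta a^{-2/3}-b^{-2/3}=\theta K^{2/3}(s_{i4}-m_ks_{ik})=\theta K^{2/3}(m_js_{ij}-1),\\
W_j&:=\theta a'^{-2/3}-b'^{-2/3}=\theta K^{2/3}(s_{j4}-m_ks_{jk})=\theta K^{2/3}(m_is_{ij}-1).
\end{align*}
So $W_j\le W_i$ and $m_jW_j\le m_iW_i$. The first inequality says that the mean of $v^{-5/3}$ on $[b,b']$ is at most its mean on the shorter interval $[a,a']$. This function is strictly convex and decreasing, so $b+b'>a+a'$. Together with $b'-b>a'-a$, this gives $b'-a'>|a-b|$. If $a\le b$, (14) follows. If $a>b$, then $W_i<(\theta-1)a^{-2/3}$ and $W_j>(\theta-1)a'^{-2/3}$. So $a^{2/3}/m_i<a'^{2/3}/m_j$, and
\[\frac{a^{5/3}-b^{5/3}}{m_i}\le\frac53\frac{a^{2/3}(a-b)}{m_i}<\frac53\frac{a'^{2/3}(b'-a')}{m_j}\le\frac{b'^{5/3}-a'^{5/3}}{m_j}.\]

If $m_i=m_j$, the equality $W_i=W_j$ follows from $x_i+y_i=x_j+y_j$ alone. In that case the inequality $D_i+D_j<0$ does not require $\sum x_i=1$.

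\medskip
Suppose in Steps 2 and 3 that $m_1>m_2$. For two signs $\epsilon,\epsilon'$, the function
\[h_{\epsilon\epsilon'}(x)=x+x_2^\epsilon(f_1(x))+x_3^{\epsilon'}(f_1(x))\]
is smooth on $(0,1-m_1)$, with derivative $1+f_1'/f_2'+f_1'/f_3'=J/(D_2D_3)$. The solutions of (13) correspond bijectively to the roots of the four equations $h_{\epsilon\epsilon'}=1$. Let $x^*$ be the point where $f_1$ is minimal.

\medskip
{\sl Step 2. If $h_{--}(x_0)=1$ and $x_0\ge x^*$, then $h_{--}$ is strictly concave on $[x_0,1-m_1)$.}

For $x>x_0$, $K$ increases with $x$, and $D_1<0<D_i$ for $i=2,3$. We first show that the inequality $\sigma_1+\sigma_i>1$, true at $x_0$, persists. Put $P_i=m_i/(1-m_i)$, $Q_i=m_jm_k/(1-m_i)$, and
\[g(\tau)=P_1\tau^{-2/3}+Q_1(1-\tau)^{-2/3},\qquad\tilde g(\tau)=Q_i\tau^{-2/3}+P_i(1-\tau)^{-2/3}.\]
Then $g(\sigma_1)=\tilde g(1-\sigma_i)=K^{2/3}$, and the signs of $D_1,D_i$ say that $g'(\sigma_1)$ and $\tilde g'(1-\sigma_i)$ are negative. As $Q_i<m_1<P_1$ and $Q_1<m_i<P_i$, we have $g'<\tilde g'$ everywhere. So $\sigma_1-(1-\sigma_i)$ has a positive derivative in $K$ wherever it vanishes, and it stays positive.

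For each index $n$, put $u_n=x_n/(1-m_n)$. Let $R_n$ be the random variable equal to $u_n/\sigma_n$ with probability $\sigma_n$, and to $(1-u_n)/(1-\sigma_n)$ otherwise. Its mean is $1$ and its variance is $\chi_n=(u_n-\sigma_n)^2/(\sigma_n(1-\sigma_n))$. Direct computation gives
\[\mathbb E\,R_n^{3/5}=\Big(\frac{K_n}K\Big)^{2/5},\qquad\frac{d\log|f_n'|}{dK}=\frac{f_n''}{f_n'^2}=\frac5{3K}\Big(1+\frac1{\chi_n}\Big).\tag{15}\]
A positive two-valued variable $R$ of mean $1$ is determined by its variance $\chi$ and the probability $p$ of its larger value. Its values are $R_+=1+\sqrt{\chi(1-p)/p}$ and $R_-=1-\sqrt{\chi p/(1-p)}$. With $\psi(R)=R^{3/5}$, the mean $\mathbb E\,\psi(R)$ decreases with $\chi$, as $\psi$ is concave. It decreases strictly with $p$, since $\psi'$ is strictly convex and
\[\partial_p\,\mathbb E\,\psi(R)=\psi(R_+)-\psi(R_-)-\tfrac12(R_+-R_-)\big(\psi'(R_+)+\psi'(R_-)\big).\]
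Now $D_n$ has the sign of $\sigma_n-u_n$. So $p=\sigma_1$ for $R_1$, and $p=1-\sigma_i<\sigma_1$ for $R_i$. As $K_1>K_i$, the first identity (15) forces $\chi_1<\chi_i$. By the second, $|f_1'/f_i'|$ is strictly increasing. So $h_{--}'=1-|f_1'/f_2'|-|f_1'/f_3'|$ is strictly decreasing.

\medskip
{\sl Step 3. The count for $m_1>m_2$.}

By Step 1, $h_{+-}$ and $h_{-+}$ have a positive derivative wherever they equal $1$. Their limits are less than $1$ at $0$ and greater than $1$ at $1-m_1$. So each gives one solution. The function $h_{++}$ has a negative derivative wherever it equals $1$, and it tends to $2$ at $1-m_1$. So it gives none.

The function $h_{--}$ has limits $0$ and $1-m_1$, and $h_{--}'\ge1$ on $(0,x^*]$. It gives no solution if $\eta<1$. Otherwise let $x_0$ be the first root of $h_{--}=1$. If $x_0\ge x^*$, Step 2 shows that there is one root if $\eta=1$, and two if $\eta>1$. If $x_0<x^*$, then $\eta>1$ and there is a next root, beyond $x^*$. There $h_{--}'\le0$, so it is the last one by Step 2.

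\medskip
{\sl Step 4. The count for $m_1=m_2$.}

For a triple of signs $\epsilon$ and $K\ge K_1$, put $G_\epsilon(K)=\sum x_i^{\epsilon_i}(K)$. By the end of Step 1, $x_1^++x_2^-$ is strictly decreasing in $K$. So $G_{---}$ and $G_{+--}=G_{-+-}$ are strictly decreasing, and their common value at $K_1$ is $\eta$. Their limits are less than $1$. These three functions thus give three solutions with $K>K_1$ if $\eta>1$, and none otherwise.

For the other triples, Step 1 shows that at a root $K>K_1$ of $G_\epsilon=1$, the derivative is positive if $\epsilon$ has two signs $+$, and negative if it has one or three. As $G_{+++}$ tends to $2$, it exceeds $1$ for all $K>K_1$. Its value $\eta'$ at $K_1$ is not $1$, since no solution has all $D_i\le0$. So $\eta'>1$. The functions $G_{+-+}$, $G_{-++}$, $G_{--+}$ also start from $\eta'$. The first two give no solution. The third tends to $1-m_3$ and gives one.

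Finally, $G_{++-}$ goes from $\eta$ to $1+m_3$. It gives one solution if $\eta<1$ and none if $\eta>1$. If $\eta=1$, then $\eta\neq\eta'$, so $K_3<K_1$ and $G_{++-}'\to+\infty$ as $K\to K_1$. It then gives no solution with $K>K_1$. There is one solution with $K=K_1$ if $\eta=1$, and none otherwise. The total is four if $\eta>1$, and two if $\eta\le1$.

\medskip
It remains to see that all the cases occur. The number $\eta$ is continuous in the masses. For $m_1=m_2=m_3$ we have $\eta=\eta'>1$. As $(m_1,m_2,m_3)\to(\frac23,\frac13,0)$, the upper bound $1-m_1+x_2^-(K_1)+x_3^-(K_1)$ of $\eta$ tends to $\frac12$. So $\eta=1$ somewhere on the open segment between these two points, where $m_1>m_2$. QED

\section{Collinear central configurations.}

\begin{thm}
There is at most one collinear central configuration with the order $1,2,3,4$, and it has $\xi=0$. It exists if and only if the signs of $m_1,m_2,m_3,m_4$ alternate, $|m_1|>|m_2|$, and neither body $2$ nor body $3$ is light or critical.
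\end{thm}

{\bf Proof.} By Proposition 1, $\vec\lambda\ne\vec0$ and $\xi=0$. Put $a_{ij}=r_{ij}^{-2}$. The accelerations are the image of the masses by a skew-symmetric matrix with Pfaffian $a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}>0$. So for each configuration, the masses which make the accelerations equal are unique up to a factor. Substitution shows that they are
\[\begin{array}{ll}
m_1=a_{23}-a_{24}+a_{34},&m_2=-(a_{13}-a_{14}+a_{34}),\\
m_3=a_{12}-a_{14}+a_{24},&m_4=-(a_{12}-a_{13}+a_{23}).
\end{array}\]
Their sum is zero, their signs alternate, and $m_1+m_2=a_{14}+a_{23}-a_{13}-a_{24}>0$ by convexity. With $\theta=r_{23}/r_{13}$, H\"older's inequality gives
\[(\mu_1+\mu_3)^{-2}\le\theta^3m_1+(1-\theta)^3m_3=a_{13}+\theta^3(a_{34}-a_{24})+(1-\theta)^3(a_{24}-a_{14})<|m_2|.\]
So $\mu_2<\mu_1+\mu_3$, and symmetrically $\mu_3<\mu_2+\mu_4$. The conditions are therefore necessary.

Normalize $m_1+m_3=1$, and put $u=-m_2$, $v=m_3$, $\psi(v)=(v^{-1/2}+(1-v)^{-1/2})^{-2}$. The conditions define the set
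\[\Omega=\{(u,v)\in(0,1)^2:\ u+v<1,\ u>\psi(v),\ v>\psi(u)\}.\]
As $\psi(v)<\min(v,1-v)$, its half $u\le v$ is given by $\psi(v)<u\le v$, $u<1-v$. This half is connected and meets the line $u=v$. By symmetry $\Omega$ is connected.

Our configurations are the critical points of $U$ among collinear configurations with fixed $\vec\lambda$, modulo translations. The Hessian is the restriction to $\sum m_iv_i=0$ of the form $2\sum m_im_j(S_{ij}-c)(v_i-v_j)^2$ on $\mathbb R^4$. By (7), the kernel of this form contains the translations and the dilation, and the latter is transverse to $\sum m_iv_i=0$. If the critical point were degenerate, the form would have rank at most one. Then (6) would hold, against Proposition 2. Moreover, cases (ii) and (iii) of Proposition 6 require $m_1+m_2=0$, or body $2$ or $3$ to be critical. As in Theorem 1, the number of configurations is thus constant on $\Omega$.

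The equality $u=v$ means $a_{12}-a_{13}=a_{34}-a_{24}$, that is $r_{12}=r_{34}$. These symmetric configurations form an interval. On it, $u$ is continuous and locally injective, hence injective. So the constant is $1$. QED\medskip

The last column of the table follows. Let $m_1,m_2>0>m_3,m_4$. The alternating orders, up to reversal, are $1324$, $2413$, $1423$, $2314$. The condition that the first body be heavier in absolute value than the second holds for exactly one of the first two if $m_1+m_3\ne0$, and for neither otherwise. The same is true of the last two, with $m_1+m_4$. A light or critical body can occupy neither an inner position nor an end.

Finally, suppose that no two masses are opposite and that no body is critical. Theorems 1 and 3 then give exactly six central configurations with $\xi=0$ in the plane, if collinear ones are included and mirror images are distinguished. This is also the number $(4-1)!$ of rigidly translating configurations found by O'Neil for four generic point vortices with zero total vorticity ([12]).

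\section*{References.}

\noindent[1] A. Albouy, The symmetric central configurations of four equal masses. Contemp. Math. 198, pp. 131-135 (1996).\smallskip

\noindent[2] A. Albouy, On a paper of Moeckel on central configurations. Regul. Chaotic Dyn. 8, pp. 133-142 (2003).\smallskip

\noindent[3] A. Albouy, Y. Fu, S. Sun, Symmetry of planar four-body convex central configurations. Proc. R. Soc. A 464, pp. 1355-1365 (2008).\smallskip

\noindent[4] A. Albouy, R. Moeckel, The inverse problem for collinear central configurations. Celestial Mech. Dynam. Astronom. 77, pp. 77-91 (2000).\smallskip

\noindent[5] M. Celli, Sur les mouvements homographiques de $N$ corps associ\'es \`a des masses de signe quelconque, le cas particulier o\`u la somme des masses est nulle, et une application \`a la recherche de chor\'egraphies perverses. Ph.D. thesis, Universit\'e Paris 7 (2005).\smallskip

\noindent[6] M. Celli, The central configurations of four masses $x$, $-x$, $y$, $-y$. J. Differential Equations 235, pp. 668-682 (2007). Statements are numbered as in arXiv:math/0609578.\smallskip

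\noindent[7] O. Dziobek, \"Uber einen merkw\"urdigen Fall des Vielk\"orperproblems. Astron. Nachr. 152, pp. 33-46 (1900).\smallskip

\noindent[8] F. Pacella, Central configurations of the $N$-body problem via equivariant Morse theory. Arch. Rational Mech. Anal. 97, pp. 59-74 (1987).\smallskip

\noindent[9] M. Hampton, R. Moeckel, Finiteness of relative equilibria of the four-body problem. Invent. Math. 163, pp. 289-312 (2006).\smallskip

\noindent[10] E. S. G. Leandro, Moments, equilibrium equations and mutual distances. arXiv:2507.13865 (2025).\smallskip

\noindent[11] R. Moeckel, Central configurations. In: Central Configurations, Periodic Orbits, and Hamiltonian Systems, pp. 105-167. Birkh\"auser (2015).\smallskip

\noindent[12] K. A. O'Neil, Stationary configurations of point vortices. Trans. Amer. Math. Soc. 302, pp. 383-425 (1987).\smallskip

\noindent[13] T. S. Tomar, Uniqueness of four-body convex central configurations for all masses. arXiv:2609.35632 (2026).\smallskip

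\noindent[14] X. Yu, S. Zhu, On the finiteness of four-body central configurations. arXiv:2103.08906 (2021).

\end{document}
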